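\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\RR}{R}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\II}{{\mathcal{I}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}

\title[VI-modules in arbitrary characteristic]{Bounds on homological invariants of VI-modules in arbitrary characteristic}
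\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Castelnuovo-Mumford regularity and the degrees of local cohomology of a VI-module in terms of the degrees of its generators and relations. The coefficient ring is arbitrary, so the describing characteristic case is included, and finite generation is not required. We also show that the regularity formula for FI-modules is valid for VI-modules exactly when the characteristic is non-describing; otherwise, any bound must grow at least exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field of order $q$ and characteristic $p$, and let $\kk$ be any commutative ring. A $\VI$-module is a functor to $\kk$-modules from the category $\VI$ of finite dimensional $F$-vector spaces and injective linear maps. One speaks of \emph{non-describing characteristic} if $q$ is invertible in $\kk$, and of \emph{describing characteristic} if it is not.

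In non-describing characteristic and for Noetherian $\kk$, Nagpal \cite{nagpal} proved that a finitely generated $\VI$-module $M$ has finite regularity. Gan and Li \cite{gl} then bounded its local cohomology and obtained
\begin{equation} \label{fi formula}
\reg(M) \leqslant t_0(M)+t_1(M)-1,
\end{equation}
which is the formula of Church and Ellenberg \cite{ce} for $\FI$-modules. Gan and Ta \cite{gt} recently bounded the regularity of $\VI^m$-modules under the same hypotheses. These results on $\VI$ rest on Nagpal's shift theorem, which is false in describing characteristic \cite[\S1]{nagpal}. In that case the Noetherian property \cite{ps, ss} shows that each syzygy of $M$ is finitely generated, but to our knowledge even the finiteness of $\reg(M)$ was not known in general.

The aim of this paper is to bound these invariants with no hypothesis on $\kk$. The main tool is a finite complex, indexed by flags of subspaces, whose first term is $M$. Its other terms are built from modules generated in smaller degree than $M$, and its cohomology is polynomial. We bound the polynomial degree by a covering argument with hyperplanes. Neither the shift theorem nor the Noetherian property is needed for this.

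Our main results are the two theorems below; the notation is explained in the next section. Put
\[
\beta(d)=\prod_{m=1}^{d+1} 18\,m^2q^m .
\]

\begin{theorem} \label{main}
Let $\kk$ be any commutative ring, and let $d\geqslant 0$ and $r\geqslant\max\{d,1\}$ be integers. Let $M$ be a $\VI$-module over $\kk$ with $t_0(M)\leqslant d$ and $t_1(M)\leqslant r$. Then:
\begin{enumerate}[(a)]
\item $h_i(M)\leqslant \beta(d)\,r$ for every $i\geqslant 0$.
\item $\reg(M)\leqslant \beta(d)\,r$.
\item If $\kk$ is a field and $M$ is finitely generated, there is a polynomial $P\in\mathbb{Q}[x,y]$ such that $\dim_\kk M(F^n)=P(n,q^n)$ for all $n>\beta(d)\,r$.
\item If $q$ is invertible in $\kk$, then \eqref{fi formula} holds.
\end{enumerate}
\end{theorem}

One would like to have \eqref{fi formula} over every ring. This is false, and it fails already for the second syzygy.

\begin{theorem} \label{lower}
Suppose that $q$ is not invertible in $\kk$. For each integer $s\geqslant 2$ with $q^{s-1}\geqslant 4s+2$, there is a finitely generated $\VI$-module $M$ over $\kk$ such that
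\[
t_0(M)\leqslant s+1,\qquad t_1(M)\leqslant 2s+1,\qquad t_2(M)>q^{s-1}/2 .
\]
\end{theorem}

Some consequences are:
\begin{itemize}
\item over any ring, the $\VI$-modules presented in finite degrees form an abelian category;
\item \eqref{fi formula} holds for all such modules over $\kk$ if and only if $q$ is invertible in $\kk$;
\item in describing characteristic, a bound on regularity can be neither independent of $q$ nor polynomial in $t_0(M)$ and $t_1(M)$.
\end{itemize}
We do not determine the best constant in Theorem \ref{main}(b); see Remark \ref{gap}.

Section 2 fixes notation and treats the shift functor. Section 3 contains the estimate for polynomial degrees. The flag complex is introduced in Section 4, where we bound the regularity. Local cohomology and dimensions are treated in Section 5, and Theorem \ref{lower} is proved in the last section.

\section{Generalities}

Vector spaces are finite dimensional over $F$ unless stated otherwise. The \emph{degree} of a $\VI$-module $M$ is $\sup\{n : M(F^n)\neq 0\}$, so the zero module has degree $-\infty$. In a sum of submodules of $M(V)$, the symbol $M(U)$ for a subspace $U\subset V$ stands for its image in $M(V)$. An element of $M(V)$ is \emph{torsion} if some injection kills it. We write:
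\begin{tabbing}
\quad\= $\reg(M)$ \quad\=: $\sup\{t_i(M)-i : i\geqslant 1\}$; \kill
\> $\II(n)$ \>: the module $\kk[\Hom_{\VI}(F^n,-)]$; \\
\> $\HH_0^\VI$ \>: the functor with $\HH_0^\VI(M)(V)=M(V)/\sum_{U\subsetneq V}M(U)$; \\
\> $t_i(M)$ \>: the degree of $\HH_i^\VI(M)$, where $\HH_i^\VI$ is the $i$-th left derived functor; \\
\> $\reg(M)$ \>: $\sup\{t_i(M)-i : i\geqslant 1\}$; \\
\> $\rho(M)$ \>: $\sup\{t_i(M)-i : i\geqslant 0\}$; \\
\> $\Gamma(M)$ \>: the submodule of torsion elements; \\
\> $h_i(M)$ \>: the degree of the local cohomology $\RR^i\Gamma(M)$; \\
\> $\Sigma M$ \>: the shift $K\mapsto M(K\oplus F)$; \\
\> $\kappa M$, $\Delta M$ \>: the kernel and cokernel of the natural map $M\to\Sigma M$.
\end{tabbing}

A module is \emph{free} if it is a direct sum of modules $\II(n)$. We say that $M$ has \emph{type $(d,r)$} if it is the cokernel of a map $P_1\to P_0$ of free modules, with $P_0$ generated in degrees $\leqslant d$ and $P_1$ in degrees $\leqslant r$. For $r\geqslant d$, this is equivalent to $t_0(M)\leqslant d$ and $t_1(M)\leqslant r$. Similarly, $\rho(M)\leqslant b$ if and only if $M$ has a free resolution with $P_i$ generated in degrees $\leqslant b+i$. Both facts follow from the long exact sequence of $\VI$-homology.

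All injections between two given spaces are conjugate under automorphisms of the target. Hence non-bijective maps act on $\kappa M$ by zero. Moreover, the last nonzero image of a nonzero torsion element lies in $\kappa M$. Therefore
\begin{equation} \label{kappa}
h_0(M)=\deg \kappa M=t_0(\kappa M),
\end{equation}
as in \cite[Lemma 2.4]{gl}.

Let $\LL(V)$ be the poset of subspaces of $V$. For a functor $G$ from $\LL(V)$ to abelian groups, put $\tau_V(G)=G(V)/\sum_{U\subsetneq V}G(U)$. For an abelian group $A$ and $U\subset V$, let $A_U$ be the functor that is constant with value $A$ on subspaces containing $U$, and zero elsewhere.

\begin{lemma} \label{lattice}
Each $A_U$ is $\tau_V$-acyclic, and $\HH_i^\VI(M)(V)$ is the $i$-th left derived functor of $\tau_V$ applied to the restriction of $M$ to $\LL(V)$. In particular, $t_i(M)$ depends only on the underlying functor to abelian groups.
\end{lemma}
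\begin{proof}
The functors $\ZZ_U$ are projective generators. Thus a free resolution of $A$ yields a projective resolution of $A_U$. Since $\tau_V(A_U)$ is $A$ for $U=V$ and $0$ otherwise, $A_U$ is acyclic. A free $\VI$-module restricts to a direct sum of functors $\kk_U$, so a free resolution of $M$ restricts to an acyclic resolution.
\end{proof}

The functor $\Sigma$ is exact and $\Delta$ is right exact. For $S\subset[c]=\{1,\ldots,c\}$, let $F^S\subset F^c$ be the coordinate subspace. Then
\begin{equation} \label{delta c}
\Delta^cM(K)=M(K\oplus F^c)\Big/\sum_{i=1}^c M(K\oplus F^{[c]\setminus\{i\}}).
\end{equation}
In particular, $\Sigma\Delta\cong\Delta\Sigma$.

\begin{lemma} \label{free}
If $P$ is free and generated in degrees $\leqslant d$, then so are $\Sigma P$ and $\Delta P$. Consequently, $\Sigma$ and $\Delta$ preserve type $(d,r)$, and $\rho(\Sigma M)\leqslant\rho(M)$. If $M$ is torsion-free, then also $\rho(\Delta M)\leqslant\rho(M)$.
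\end{lemma}
\begin{proof}
Sort the injections $(\varphi,\lambda):F^n\to K\oplus F$ by the pair $(\ker\varphi,\lambda)$. This decomposes $\Sigma\II(n)$ into copies of $\II(n)$ and $\II(n-1)$, as in \cite[\S2.1]{gt}. The module $\II(n)$ maps isomorphically onto the summand with $\lambda=0$. This proves the first assertion. For a free resolution $P_\bullet$ of $M$, the sequence $0\to P_\bullet\to\Sigma P_\bullet\to\Delta P_\bullet\to 0$ is exact. So $\Delta P_\bullet$ has homology $\Delta M$ in degree $0$, homology $\kappa M$ in degree $1$, and no other homology. The rest follows.
\end{proof}

Part (b) of the next lemma adapts an argument used for $\FI$-modules by Church \cite{church}; compare also the proof of \cite[Theorem 3.2]{gl}.

\begin{lemma} \label{undo}
Let $M$ be a $\VI$-module.
\begin{enumerate}[(a)]
\item $\rho(M)\leqslant\max\{0,\rho(\Sigma M)+1\}$. In particular, $\rho(M)\leqslant\deg M$.
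\item If $M$ has type $(d,r)$ with $r\geqslant 0$, then $h_0(M)$ and $\rho(M)$ are at most $\max\{r,\rho(\Delta M)+2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\in K^*$, let $K_\xi\subset K\oplus F$ be its graph. The space $\HH_0^\VI(\Sigma\II(n))(K)$ has as a basis the injections $F^n\to K\oplus F$ whose image projects onto $K$. Such an image is either $K\oplus F$ or some $K_\xi$. So for free $P$ we have a natural exact sequence
\[
0\to\bigoplus_{\xi\in K^*}\HH_0^\VI(P)(K_\xi)\to\HH_0^\VI(\Sigma P)(K)\to\HH_0^\VI(P)(K\oplus F)\to 0 .
\]
Dividing by the summand $\xi=0$ gives a similar sequence with $\Delta P$ in place of $\Sigma P$. Apply both to a free resolution $P_\bullet$ of $M$. Writing $X_i$ for the $i$-th homology of $\HH_0^\VI(\Delta P_\bullet)$, and $t_{-1}=-\infty$, we get
\begin{align}
t_i(M)&\leqslant\max\{0,\ t_i(\Sigma M)+1,\ t_{i-1}(M)+1\}, \label{rec sigma}\\
t_i(M)&\leqslant\max\{0,\ \deg X_i+1,\ t_{i-1}(M)+1\}. \label{rec delta}
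\end{align}

(a) The first inequality follows from \eqref{rec sigma} by induction on $i$. The second follows by iteration, since $\Sigma^{h+1}M=0$ when $\deg M=h$.

(b) Put $u=\max\{r,\rho(\Delta M)+2\}$, and choose $P_1$ generated in degrees $\leqslant r$. Then $\deg X_1\leqslant r$ by Lemma \ref{free}. The description of the homology of $\Delta P_\bullet$ gives exact sequences
\[
\HH_{i+1}^\VI(\Delta M)\to\HH_{i-1}^\VI(\kappa M)\to X_i\to\HH_i^\VI(\Delta M).
\]
Taking $i=1$ and using \eqref{kappa}, we obtain $h_0(M)=\deg\kappa M\leqslant u$. By (a), $\rho(\kappa M)\leqslant u$. Hence $\deg X_i\leqslant u+i-1$ for all $i$, and \eqref{rec delta} gives $t_i(M)\leqslant u+i$ by induction on $i$.
\end{proof}

Call $M$ \emph{$\Delta$-acyclic} if $\Delta^cM$ is torsion-free for every $c\geqslant 0$. If $h_0(\Delta^cM)<s$ for all $c$, then $\Sigma^sM$ is $\Delta$-acyclic.

\begin{lemma} \label{kernel}
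The kernel of an epimorphism between $\Delta$-acyclic modules is $\Delta$-acyclic.
\end{lemma}
\begin{proof}
By the snake lemma, $\Delta$ preserves a short exact sequence whose last term is torsion-free. So if $B$ is the kernel of $C\to Y$, then by induction $\Delta^cB$ is a submodule of $\Delta^cC$.
\end{proof}

\section{Locally polynomial modules}

For a subspace $Z\subset V$ and an integer $m\geqslant 0$, define
\[
L_ZM(V)=M(V)\Big/\sum_{U\subset V,\ U\not\supset Z}M(U),\qquad
\Lambda_mM(K)=L_{F^m}M(F^m\oplus K).
\]
Each $\Lambda_m$ is a right exact functor on $\VI$-modules that commutes with direct sums. Unlike $\Delta$, it lowers the degrees of generators when $m\geqslant 1$.

\begin{lemma} \label{lambda}
If $M$ has type $(d,r)$, then $\Lambda_mM$ has type $(d-m,r-m)$. In particular, $\Lambda_mM=0$ for $m>d$.
\end{lemma}
\begin{proof}
A basis of $\Lambda_m\II(n)(K)$ consists of the injections $(\lambda,\varphi):F^n\to F^m\oplus K$ whose image contains $F^m$, that is, with $\dim\ker\varphi=m$. Sort them by $(\ker\varphi,\lambda)$. We see that $\Lambda_m\II(n)$ is a direct sum of copies of $\II(n-m)$, and is zero if $n<m$.
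\end{proof}

Let $x\in M(V)$ and $\xi_1,\ldots,\xi_c\in V^*$. For $S\subset[c]$, define $\gamma_S:V\to V\oplus F^c$ by $\gamma_S(v)=v+\sum_{i\in S}\xi_i(v)e_i$, and put
\[
\partial_{\xi_1,\ldots,\xi_c}\,x=\sum_{S\subset[c]}(-1)^{|S|}(\gamma_S)_*x\ \in\ M(V\oplus F^c).
\]
If all $\xi_i$ equal $\xi$, we write $\partial_\xi^c\,x$.

\begin{definition}
A $\VI$-module $M$ is \emph{locally polynomial} if, for all $V$, all $x\in M(V)$ and all $\xi\in V^*$, one has $\partial_\xi^c\,x=0$ for some $c$.
\end{definition}

\begin{lemma} \label{closure}
The class of locally polynomial modules contains the torsion modules and is closed under submodules, quotients, extensions and $\Sigma$. If a homomorphism $f$ has locally polynomial kernel, then so do $\Sigma f$ and $\Delta f$.
\end{lemma}
\begin{proof}
The claims about torsion modules, submodules and quotients are clear. If $\xi'$ extends $\xi$ by zero to $V\oplus F^c$, then $\partial_{\xi'}^{c'}\partial_\xi^c=\partial_\xi^{c+c'}$; this handles extensions. Likewise, $\partial_\xi^c$ on $\Sigma M(V)$ is $\partial_{\xi'}^c$ on $M(V\oplus F)$, up to reordering coordinates. This handles $\Sigma$, and hence $\Delta$.

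Finally, $\ker\Sigma f=\Sigma\ker f$. Factoring $f$ through its image and using the snake lemma, we see that $\ker\Delta f$ is an extension of a quotient of $\kappa(\coker f)$ by a quotient of $\Delta(\ker f)$.
\end{proof}

The following lemma is the source of the powers of $q$ in our bounds.

\begin{lemma} \label{nilpotent}
Let $Q$ be a $\VI$-module generated in degrees $\leqslant d$, where $d\geqslant 0$, and let $\dim V=n\geqslant 1$. Suppose that $x\in Q(V)$ maps to zero in $L_\ell Q(V)$ for every line $\ell\subset V$. Then
\[
\partial_{\xi_1,\ldots,\xi_c}\,x=0\quad\text{for } c=(d+1)q^{d+1}n \text{ and all } \xi_1,\ldots,\xi_c\in V^*.
\]
\end{lemma}
\begin{proof}
We first choose a set $\cA\subset V^*$, with $|\cA|\leqslant c$, having the following property: for each subspace $U$ of dimension $\leqslant d$ and each line $\ell\not\subset U$, some $\xi\in\cA$ vanishes on $U$ but not on $\ell$. There are at most $q^{(d+1)n}$ pairs $(U,\ell)$. A uniformly random form works for a given pair with probability at least $(q-1)q^{-d-1}$. So $c$ independent random forms all fail for that pair with probability less than $e^{-(q-1)(d+1)n}\leqslant q^{-(d+1)n}$. Hence $\cA$ exists. Put $\cA_\ell=\{\xi\in\cA : \xi|_\ell\neq 0\}$.

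The abelian group $G=\Hom(V,F^c)$ acts on $V\oplus F^c$, with $g$ sending $v+w$ to $v+w+g(v)$. Let $y$ be the image of $x$ in $Q(V\oplus F^c)$, and let $J\subset\ZZ[G]$ be its annihilator. Let $\mm$ be the augmentation ideal of $\ZZ[G]$. Let $\mm_\xi$ be the ideal generated by the elements $1-[\xi\otimes w]$ for $w\in F^c$, and put $\mm_\cB=\prod_{\xi\in\cB}\mm_\xi$ for $\cB\subset\cA$.

For each line $\ell$, the element $x$ is a sum of elements coming from subspaces $U\not\supset\ell$. By the hypothesis on $Q$ we may take $\dim U\leqslant d$. If $\xi$ vanishes on $U$, then $\mm_\xi$ kills the image of $Q(U)$. Therefore
\begin{equation} \label{cocircuit}
\mm_{\cA_\ell}\subset J\quad\text{for every line }\ell .
\end{equation}
We claim that $\mm^i\subset J+\sum_{|\cB|=i}\mm_\cB$ for $0\leqslant i\leqslant|\cA|$. This is trivial for $i=0$. For the inductive step, let $|\cB|=i$.
\begin{itemize}
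\item If $\cA\setminus\cB$ does not span $V^*$, then all its elements vanish on some line $\ell$. So $\cA_\ell\subset\cB$, and $\mm_\cB\subset J$ by \eqref{cocircuit}.
\item If $\cA\setminus\cB$ spans $V^*$, then $\mm=\sum_{\xi\in\cA\setminus\cB}\mm_\xi$. So $\mm\,\mm_\cB=\sum_{\xi\in\cA\setminus\cB}\mm_{\cB\cup\{\xi\}}$.
\end{itemize}
This proves the claim. Since $\mm_\cA\subset J$, we obtain $\mm^c\subset J$. It remains to note that $\partial_{\xi_1,\ldots,\xi_c}\,x=\prod_{i}(1-[\xi_i\otimes e_i])\,y$.
\end{proof}

\begin{remark}
The set $\cA$ is a strong blocking set, and its random construction is standard; see \cite{bdgp}. The induction on $i$ is modeled on the usual argument for cocircuit ideals of hyperplane arrangements; see \cite{hr}.
\end{remark}

\begin{lemma} \label{degree}
Let $Q$ be generated in degrees $\leqslant d$, where $d\geqslant 0$, and let $H\subset Q$ be a locally polynomial submodule. Let $n\geqslant 1$ satisfy $t_0(H)\leqslant n$ and $h_0(\Lambda_1Q)\leqslant n-2$. Then $\Delta^NH=0$ for $N=n+(d+1)q^{d+1}n$.
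\end{lemma}
\begin{proof}
Let $\dim V=n$ and $x\in H(V)$. Given a line $\ell\subset V$, choose $\xi\in V^*$ that is nonzero on $\ell$, and $c$ with $\partial_\xi^c\,x=0$. For $S\neq\varnothing$, the subspace $\gamma_S(V)$ does not contain $\ell$. So $x$ maps to zero in $L_\ell Q(V\oplus F^c)$. This means that its class in $L_\ell Q(V)\cong\Lambda_1Q(F^{n-1})$ is torsion, and therefore zero. Thus Lemma \ref{nilpotent} applies to $x$.

For any $K$, the module $H(K\oplus F^N)$ is spanned by the elements $f_*x$, where $x\in H(V)$ and $f:V\to K\oplus F^N$ is injective. Choose $T\subset[N]$ with $|T|=n$ such that the projection $f_0:V\to K\oplus F^T$ of $f$ is still injective. Let $\xi_1,\ldots,\xi_{N-n}$ be the coordinates of $f$ outside $T$. Apply $f_0\oplus\mathrm{id}$ to the relation $\partial_{\xi_1,\ldots,\xi_{N-n}}\,x=0$. One term is $\pm f_*x$, and every other term comes from some $K\oplus F^{[N]\setminus\{i\}}$. By \eqref{delta c}, $\Delta^NH(K)=0$.
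\end{proof}

\section{Bounds on regularity}

We begin with the construction of the complex. A \emph{flag of length $j$} in $V$ is a chain $0=Z_0\subsetneq Z_1\subsetneq\cdots\subsetneq Z_j\subset V$. For a $\VI$-module $M$, put
\[
C^j(V)=\bigoplus_{Z_\bullet\text{ of length }j}L_{Z_j}M(V).
\]
Thus $C^0=M$. An injection $f$ maps the summand of $Z_\bullet$ to that of $f(Z_\bullet)$, which makes $C^j$ a $\VI$-module. For $Z\subset Z'$ there is a natural surjection $L_ZM(V)\to L_{Z'}M(V)$. Using these, define $D:C^j\to C^{j+1}$ by
\[
(Dx)(Z_1,\ldots,Z_{j+1})=\sum_{i=1}^{j+1}(-1)^i\,x(Z_1,\ldots,\widehat{Z_i},\ldots,Z_{j+1}).
\]
Then $D^2=0$. Also, $D$ commutes with every injection $f:V\to V'$, because $f_*M(V)$ maps to zero in $L_ZM(V')$ when $Z\not\subset f(V)$.

Let $H^j$ be the cohomology of $C^\bullet$. Let $Q^j=C^j/D(C^{j-1})$, with $Q^0=M$. We have exact sequences
\begin{equation} \label{four}
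0\to H^j\to Q^j\to C^{j+1}\to Q^{j+1}\to 0 .
\end{equation}

\begin{remark}
Sums over Grassmannians of this kind are central in Djament's work \cite{djament} on functors between vector spaces over a finite field. The complex $C^\bullet$ plays the role that Nagpal's complex of semi-induced modules plays in \cite{gl}.
\end{remark}

\begin{lemma} \label{cohomology}
Let $M$ have type $(d,r)$, where $0\leqslant d\leqslant r$. Then $C^j$ and $Q^j$ have type $(d,r)$ and vanish for $j>d$. Each $H^j$ is locally polynomial.
\end{lemma}
\begin{proof}
The functor $M\mapsto C^j$ is right exact and commutes with direct sums. It sends $\II(n)$ to a direct sum of copies of $\II(n)$, one for each flag of length $j$ in $F^n$. This proves the assertions on $C^j$. Those on $Q^j$ follow since $d\leqslant r$.

Fix a line $\ell\subset V$. We show that the quotient complex $L_\ell C^\bullet(V)$ is exact. From the definitions,
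\[
L_\ell C^j(V)=\bigoplus_{Z_\bullet\text{ of length }j}L_{Z_j+\ell}M(V).
\]
Filter this complex by $\dim(Z_j+\ell)$, which $D$ does not decrease. The associated graded complex is $\bigoplus_{W\supset\ell}E(W)\otimes_\ZZ L_WM(V)$. Here $E(W)$ is a bounded complex of free abelian groups, with basis the flags satisfying $Z_j+\ell=W$.

Now consider the augmented simplicial cochain complex of the poset of nonzero subspaces of $W$. It is exact, because the poset has a largest element. Filtered in the same way, it has associated graded complex $\bigoplus_{\ell\subset W'\subset W}E(W')$. By induction on $\dim W$, each $E(W)$ is exact, and hence contractible. So $L_\ell C^\bullet(V)$ is exact.

It follows that every cocycle in $C^j(V)$ lies in $D(C^{j-1}(V))+\sum_{U\not\supset\ell}C^j(U)$. In other words, every $x\in H^j(V)\subset Q^j(V)$ maps to zero in $L_\ell Q^j(V)$, for all $\ell$. By Lemma \ref{nilpotent}, $H^j$ is locally polynomial. (For $V=0$ there is nothing to check, since $\partial_0\,x=0$.)
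\end{proof}

\begin{lemma} \label{terms}
Let $M$ be generated in degrees $\leqslant d$. Suppose that $\rho(\Lambda_mM)\leqslant b$ and $h_0(\Delta^c\Lambda_mM)\leqslant b$ for all $m\geqslant 1$ and $c\geqslant 0$. Then, for all $j\geqslant 1$ and $c\geqslant 0$,
\[
\rho(C^j)\leqslant b+d,\qquad h_0(\Delta^cC^j)\leqslant b+d .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lambda}, only flags whose top $Z=Z_j$ has dimension $m$ with $1\leqslant m\leqslant d$ contribute to $C^j$.

The restriction of $C^j$ to $\LL(V)$ is a direct sum over the flags in $V$. Write $V=Z\oplus K$, and identify $\LL(K)$ with the interval of subspaces containing $Z$. The summand of the flag is then the extension by zero of the restriction of $\Lambda_mM$ to $\LL(K)$. Extension by zero is exact, sends $\ZZ_U$ to $\ZZ_{Z\oplus U}$, and carries $\tau_K$ to $\tau_V$. By Lemma \ref{lattice}, the flag contributes $\HH_i^\VI(\Lambda_mM)(K)$ to $\HH_i^\VI(C^j)(V)$. This vanishes if $\dim V>b+d+i$, which proves the first inequality.

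By \eqref{delta c}, $\Delta^cC^j(K)$ is a direct sum over the flags in $K\oplus F^c$. Given a flag, let $S\subset[c]$ be the smallest set with $Z\subset K\oplus F^S$, and write $K\oplus F^S=Z\oplus K_1$. The $i$-th term of the sum in \eqref{delta c} affects the summand of this flag only if $i\notin S$. So the summand is $\Delta^{c-|S|}\Lambda_mM(K_1)$.

The inclusion $K\to K\oplus F$ sends this summand to the summand of the same flag, by the map induced by $K_1\to K_1\oplus F$. If $\dim K>b+d$, then $\dim K_1>b$, so this map is injective. The second inequality follows from \eqref{kappa}.
\end{proof}

We can now prove Theorem \ref{main}(b), together with the case $i=0$ of Theorem \ref{main}(a).

\begin{theorem} \label{regularity}
If $M$ has type $(d,r)$ and $r\geqslant\max\{d,1\}$, then $\rho(M)$ and $h_0(M)$ are at most $\beta(d)\,r$.
\end{theorem}
\begin{proof}
We fix $r$ and use induction on $d$. We start from $d=-1$, where $M=0$ and $\beta(-1)=1$. Let $d\geqslant 0$ and put
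\[
b=\beta(d-1)\,r,\quad s=b+d+1,\quad n=b+2d+2,\quad N=n+(d+1)q^{d+1}n .
\]
By the induction hypothesis, $\rho$ and $h_0$ are at most $b$ on all modules of type $(d-1,r)$. These include $\Delta^c\Lambda_mM$ for $m\geqslant 1$, by Lemmas \ref{free} and \ref{lambda}. Hence, by Lemmas \ref{terms} and \ref{free},
\begin{equation} \label{good terms}
\Delta^c\Sigma^sC^j\text{ is $\Delta$-acyclic and }\rho(\Delta^c\Sigma^sC^j)\leqslant b+d\qquad(j\geqslant 1,\ c\geqslant 0).
\end{equation}
For $0\leqslant j\leqslant d+1$, put
\[
Y^j=\Delta^{(d+1-j)N}\Sigma^sQ^j .
\]
We claim that $Y^j$ is $\Delta$-acyclic and that $\rho(Y^j)\leqslant b+2d-j$. We argue by descending induction on $j$; note that $Y^{d+1}=0$.

Let $j\leqslant d$, and apply the right exact functor $\Phi=\Delta^{(d-j)N}\Sigma^s$ to the last three terms of \eqref{four}. We obtain short exact sequences
\[
0\to H\to\Phi Q^j\to B\to 0,\qquad 0\to B\to\Phi C^{j+1}\to Y^{j+1}\to 0,
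\]
which define $B$ and $H$. By \eqref{good terms}, Lemma \ref{kernel} and the claim for $j+1$, the module $B$ is $\Delta$-acyclic and
\[
\rho(B)\leqslant\max\{b+d,\ \rho(Y^{j+1})+1\}\leqslant b+2d-j .
\]
We check the hypotheses of Lemma \ref{degree} for $H\subset\Phi Q^j$.
\begin{itemize}
\item The module $\Phi Q^j$ has type $(d,r)$, by Lemmas \ref{cohomology} and \ref{free}.
\item Hence $\Lambda_1\Phi Q^j$ has type $(d-1,r)$, and $h_0(\Lambda_1\Phi Q^j)\leqslant b\leqslant n-2$.
\item We have $t_0(H)\leqslant\max\{d,t_1(B)\}\leqslant b+2d+1\leqslant n$.
\item The module $H$ is locally polynomial, by Lemmas \ref{cohomology} and \ref{closure}.
\end{itemize}
Thus $\Delta^NH=0$. By right exactness, $Y^j=\Delta^N\Phi Q^j\cong\Delta^NB$. This module is $\Delta$-acyclic, and $\rho(\Delta^NB)\leqslant\rho(B)$ by Lemma \ref{free}. The claim is proved.

For $j=0$, the claim says that $\rho(\Delta^{(d+1)N}\Sigma^sM)\leqslant b+2d$. All the modules $\Delta^c\Sigma^sM$ have type $(d,r)$, and $r\leqslant b$. Applying Lemma \ref{undo}(b) $(d+1)N$ times, we find that $\rho(\Sigma^sM)$ and $h_0(\Sigma^sM)$ are at most $b+2d+2(d+1)N$. By Lemma \ref{undo}(a) and \eqref{kappa}, $\rho(M)$ and $h_0(M)$ are then at most
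\[
s+b+2d+2(d+1)N=2b+3d+1+2(d+1)N .
\]
Finally, $b\geqslant\max\{d,1\}$ and $(d+1)q^{d+1}\geqslant 2$. So $n\leqslant 5b$ and $N\leqslant\frac{15}{2}(d+1)q^{d+1}b$. The last expression is therefore at most
\[
6b+15(d+1)^2q^{d+1}b\leqslant 18(d+1)^2q^{d+1}b=\beta(d)\,r. \qedhere
\]
\end{proof}

\begin{remark}
Vanishing of higher homology for polynomial modules has been studied over many stability categories; see \cite{mpp} and the references there. Theorem \ref{regularity} makes no assumption of polynomial growth.
\end{remark}

Recall that $M$ is \emph{presented in finite degrees} if $t_0(M)$ and $t_1(M)$ are finite.

\begin{corollary} \label{abelian}
The class of $\VI$-modules presented in finite degrees is closed under kernels, cokernels and extensions.
\end{corollary}
\begin{proof}
Closure under cokernels and extensions follows from the long exact sequence of $\VI$-homology. If $f:M\to M'$ is a map in this class, then $M$, $M'$ and $\coker f$ have finite $\rho$ by Theorem \ref{regularity}. Hence so do the image and the kernel of $f$.
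\end{proof}

Part (d) of Theorem \ref{main} is a formal consequence of the finitely generated case. We include it to complete the comparison with Theorem \ref{lower}.

\begin{proof}[Proof of Theorem \ref{main}(d)]
By Lemma \ref{lattice}, we may assume that $\kk=\ZZ[1/q]$. Suppose that $t_1(M)<t_0(M)$, and let $M'$ be the submodule generated in degrees $<t_0(M)$. By \cite[Lemma 2.1]{gl}, $M/M'$ is an induced module, so its higher $\VI$-homology vanishes. Thus $t_i(M')=t_i(M)$ for $i\geqslant 1$, while $t_0(M')<t_0(M)$. Repeating this, we may assume that $M=0$ or $t_0(M)\leqslant t_1(M)$.

In the latter case $M$ has type $(t_0(M),t_1(M))$. It is a filtered colimit of finitely generated modules of that type, obtained from finite subsums of a presentation. By \cite[Theorem 3.2]{gl}, the inequality \eqref{fi formula} holds for finitely generated modules over a Noetherian ring in which $q$ is invertible. Since $\VI$-homology commutes with filtered colimits, it holds for $M$.
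\end{proof}

\section{Bounds on local cohomology}

The class of modules of type $(d,r)$ is closed under $\Delta$. This allows us to pass from the bound on torsion to a bound on all local cohomology.

\begin{theorem} \label{local}
If $M$ has type $(d,r)$ and $r\geqslant\max\{d,1\}$, then $h_i(M)\leqslant\beta(d)\,r$ for every $i\geqslant 0$.
\end{theorem}
\begin{proof}
We first note that modules of finite degree are $\Gamma$-acyclic. For an injective $\kk$-module $A$, the $\VI$-module $V\mapsto\Hom_\kk(\kk[\Hom_\VI(V,F^n)],A)$ has degree $\leqslant n$. It represents $M\mapsto\Hom_\kk(M(F^n),A)$, so it is injective. Any module of degree $\leqslant h$ has a resolution by finite sums of such modules with $n\leqslant h$, and $\Gamma$ leaves this resolution unchanged.

Put $b=\beta(d)\,r$. We use induction on $i$; the case $i=0$ is Theorem \ref{regularity}. Let $i\geqslant 1$ and $M'=M/\Gamma(M)$. Since $\deg\Gamma(M)\leqslant b$, we have $\RR^i\Gamma(M)\cong\RR^i\Gamma(M')$.

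The kernel of the epimorphism $\Delta M\to\Delta M'$ is a quotient of $\Delta\Gamma(M)$, so it has finite degree. Hence $\RR^{i-1}\Gamma(\Delta M)\to\RR^{i-1}\Gamma(\Delta M')$ is surjective, and $h_{i-1}(\Delta M')\leqslant b$ by the induction hypothesis. The exact sequence $0\to M'\to\Sigma M'\to\Delta M'\to 0$ now shows that the kernel of
\[
\alpha:\RR^i\Gamma(M')\to\RR^i\Gamma(\Sigma M')
\]
has degree $\leqslant b$.

Choose injective resolutions $M'\to I^\bullet$ and $\Sigma M'\to J^\bullet$. As $\Sigma$ is exact, the identity of $\Sigma M'$ lifts to a map $\Sigma I^\bullet\to J^\bullet$. The composite $\Gamma I^\bullet\to\Sigma\Gamma I^\bullet\to\Gamma J^\bullet$ induces $\alpha$. So $\alpha$ factors through the natural map $\RR^i\Gamma(M')\to\Sigma\RR^i\Gamma(M')$, whose kernel therefore has degree $\leqslant b$. Since $\RR^i\Gamma(M')$ is torsion, \eqref{kappa} gives $h_i(M')\leqslant b$.
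\end{proof}

\begin{remark}
Nagpal \cite[\S1]{nagpal} asked whether $h_0(M)$ can be bounded in terms of $t_0(M)$ and $t_1(M)$. Gan and Li \cite{gl} answered this for finitely generated modules in non-describing characteristic. Theorem \ref{local} answers it for all modules over all rings.
\end{remark}

\begin{corollary} \label{dimension}
Let $\kk$ be a field, and let $M$ be finitely generated of type $(d,r)$, with $r\geqslant\max\{d,1\}$. Then $\dim_\kk M(F^n)$ is a polynomial in $n$ and $q^n$ for $n>\beta(d)\,r$.
\end{corollary}
\begin{proof}
We use induction on $d$, the case $d=-1$ being trivial. Put $b=\beta(d)\,r$. By Lemma \ref{cohomology} and Theorem \ref{regularity}, the modules $\Sigma^{b+1}Q^j$ and $\Sigma^{b+1}C^j$ are $\Delta$-acyclic. By \eqref{four} and two applications of Lemma \ref{kernel}, so is $\Sigma^{b+1}H^j$.

By Corollary \ref{abelian}, $t_0(H^j)$ is finite, and by Theorem \ref{regularity}, so is $h_0(\Lambda_1Q^j)$. Lemma \ref{degree} then gives $\Delta^NH^j=0$ for some $N$. On a torsion-free module, $\Delta$ replaces the sequence of dimensions by its first difference. Hence $\dim_\kk H^j(F^n)$ is a polynomial in $n$ for $n>b$.

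For $j\geqslant 1$, let $a_{j,m}$ be the number of flags of length $j$ in $F^m$ with top $F^m$. Then
\[
\dim_\kk C^j(F^n)=\sum_{m=1}^d a_{j,m}\genfrac{[}{]}{0pt}{}{n}{m}_q\dim_\kk\Lambda_mM(F^{n-m}).
\]
The Gaussian coefficient is a polynomial in $q^n$. Each $\Lambda_mM$ is finitely generated of type $(d-1,r)$, and $n>b$ implies $n-m>\beta(d-1)\,r$. So the right side is a polynomial in $n$ and $q^n$ for $n>b$. Taking the Euler characteristic of $C^\bullet(F^n)$ finishes the proof.
\end{proof}

\begin{remark}
The rationality of the Hilbert series is due to Sam and Snowden \cite{ss}. In non-describing characteristic the dimension is eventually a polynomial in $q^n$ alone \cite[Theorem 1.1]{nagpal}. The module $M(V)=V$ over $\kk=F$ shows that the variable $n$ is needed in general.
\end{remark}

\section{Lower bounds on regularity}

We shall exhibit a map between two modules with presentations in low degrees whose kernel first appears in a high degree. The presentations come from the following simple form of the low degree test, which is well known; see \cite{fs} for a sharper version.

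\begin{lemma} \label{test}
Let $E$ be a finite field with $|E|>2b$. Suppose that $f:E^n\to E$ restricts to a polynomial of degree $\leqslant b$ on every affine line. Then $f$ is a polynomial of degree $\leqslant b$.
\end{lemma}
\begin{proof}
We use induction on $n$. Lagrange interpolation in the last variable gives $f(x,t)=\sum_{i=0}^bf(x,t_i)L_i(t)$, with $\deg L_i\leqslant b$. So $f$ is a polynomial of some degree $c\leqslant 2b<|E|$. If $f\neq 0$, its top homogeneous part is nonzero at some $y\in E^n$. Then $t\mapsto f(ty)$ has degree $c$, which forces $c\leqslant b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $E$ be the extension of $F$ of degree $s$. It suffices to construct $M$ over $E$. Indeed, $\kk$ has a residue field $\kk'$ of characteristic $p$. The module $M\otimes_{\mathbb{F}_p}\kk'$ is finitely generated over $\kk$, and it has the same invariants $t_i$ as $M$ by Lemma \ref{lattice}.

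Put $b=\lfloor(q^s-1)/2\rfloor$ and $a=b+p$. Since $s\geqslant 2$, we have $q^s/2<a<q^s$. Write $V_E=V\otimes_FE$. Let $S^c(V)$ be the space of homogeneous polynomials of degree $c$ on $V_E$, and let $T(V)\subset S^p(V)$ be the subspace of $p$-th powers of linear forms. These are contravariant in $V$. Dualizing the multiplication map $S^b\otimes_ET\to S^a$, we get a homomorphism of $\VI$-modules
\[
\mu:X=(S^a)^*\longrightarrow Y=(S^b\otimes_ET)^* .
\]
Let $M=\coker\mu$. Its values are finite dimensional.

Every point of $V_E$ lies in $U_E$ for some $U\subset V$ with $\dim U\leqslant s$. A polynomial of degree less than $|E|$ is determined by its values. Hence $t_0(X)\leqslant s$.

Next, identify $S^b(V)\otimes_ET(V)$ with the space of functions $f:V_E\times V\to E$ such that:
\begin{itemize}
\item $f(x,v)$ is a homogeneous polynomial of degree $b$ in $x$;
\item $f(x,v)$ is additive in $v$, and $f(x,tv)=t^pf(x,v)$ for $t\in F$.
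\end{itemize}
Each pair $(x,v)$ is defined over a unique smallest subspace of $V$, of dimension $\leqslant s+1$. So $t_0(Y)\leqslant s+1$.

Suppose we are given elements $f_U\in Y(U)^*$ for all $U\subset V$ with $\dim U\leqslant 2s+1$, compatible under restriction. They glue to a function $f$ on $V_E\times V$. An affine line in $V_E$, together with a vector $v$, is defined over a subspace of dimension $\leqslant 2s+1$. By Lemma \ref{test}, $f(-,v)$ is a polynomial of degree $\leqslant b$. It is homogeneous because $f(tx,v)=t^bf(x,v)$ for all $t\in E$. The conditions on the second variable involve only subspaces of dimension $\leqslant s+2\leqslant 2s+1$, so they hold as well. Thus the family $(f_U)$ comes from a unique element of $Y(V)^*$.

Dually, $Y(V)$ is the colimit of the spaces $Y(U)$ with $\dim U\leqslant 2s+1$, for every $V$. This gives an exact sequence of functors on $\LL(V)$:
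\[
\bigoplus_{U'\subset U}Y(U')_U\to\bigoplus_UY(U)_U\to Y\to 0\qquad(\dim U\leqslant 2s+1).
\]
By Lemma \ref{lattice}, $t_1(Y)\leqslant 2s+1$. It follows that
\[
t_0(M)\leqslant s+1,\qquad t_1(M)\leqslant\max\{t_1(Y),t_0(X)\}\leqslant 2s+1 .
\]

Finally, $(\ker\mu)(F^n)$ is dual to the degree $a$ part of $E[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$. This is nonzero if and only if $n(p-1)\geqslant a$. Hence
\[
t_0(\ker\mu)\geqslant\frac{a}{p-1}>\frac{q^{s-1}}{2}\geqslant 2s+1 .
\]
On the other hand, the exact sequence $0\to\ker\mu\to X\to Y\to M\to 0$ gives
\[
t_0(\ker\mu)\leqslant\max\{t_0(X),\ t_1(Y),\ t_2(M)\}.
\]
The first two entries are at most $2s+1$. Therefore $t_2(M)>q^{s-1}/2$.
\end{proof}

\begin{remark}
These modules satisfy $\reg(M)>q^{s-1}/2-2$, whereas the right side of \eqref{fi formula} is at most $3s+1$. So for each $q$, the inequality \eqref{fi formula} fails once $s$ is large. Taking $s=2$ and letting $q$ grow, we obtain modules of type $(3,5)$ with unbounded regularity.
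\end{remark}

\begin{remark} \label{gap}
Fix $q$, and let $\beta^*(d)$ be the smallest constant that can replace $\beta(d)$ in Theorem \ref{main}(b). Our two theorems give
\[
d-O(\log d)\leqslant\log_q\beta^*(d)\leqslant\tfrac12d^2+O(d\log d).
\]
We do not know the true order of growth. Nor do we know whether the inequality $h_0(M)\leqslant t_0(M)+t_1(M)-1$ of \cite{gl} remains valid in describing characteristic, since Theorem \ref{lower} concerns only syzygies.
\end{remark}

\end{document}
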